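\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, enumitem}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Hu}{{\mathbb{H}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Or}{{\mathrm{O}}}
\newcommand{\U}{{\mathrm{U}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Th}{{\mathrm{Th}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\calQ}{{\mathcal{Q}}}
\newcommand{\frm}{{\mathfrak{m}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
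\providecommand{\scal}[2]{\left<#1,#2\right>}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Siegel Poincar\'e series on all $K$-types]{Non-vanishing of vector-valued Siegel Poincar\'e series on all $K$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we give an explicit principal congruence subgroup of $\Sp_{2n}(\Z)$ whose Poincar\'e series operator annihilates no $K$-type of any integrable holomorphic discrete series representation of $\Sp_{2n}(\R)$, for any choice of the maximal compact subgroup $K$. In particular, no elliptic Poincar\'e series for $\Gamma(324)\subseteq\SL_2(\Z)$ vanishes identically, whatever its weight $k\geq3$, its index, and its center. For the standard choice of $K$ and $n\geq2$, we show that in every level $N\geq6$, every highest weight vector of every $K$-type has a non-zero Poincar\'e series. The proofs rest on $p$-adic estimates for Taylor coefficients of theta functions.
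\end{abstract}

\maketitle

\section{Introduction}

Deciding which Poincar\'e series vanish identically is one of the oldest problems on automorphic forms. For the series attached to a cusp, it includes Lehmer's conjecture; see \cite{rankin80, jiang_zhang26} for non-vanishing in ranges of indices that grow with the weight. Among the series attached to an interior point $\zeta$, the basic ones are Petersson's elliptic Poincar\'e series \cite{petersson41},
\begin{equation}\label{eq:elliptic}
\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma}(cz+d)^{-k}\,\frac{(\gamma.z-\zeta)^l}{\left(\gamma.z-\overline\zeta\right)^{k+l}},\qquad l\in\Z_{\geq0}.
\end{equation}
O'Sullivan and Risager \cite[\S2.1]{osullivan_risager13} ask for which $\zeta$ and $l$ these vanish. For $\Gamma=\SL_2(\Z)$ and $k=12$, they prove that at nine CM points, and at almost every point, the only vanishing is the one forced by the stabilizer of $\zeta$. They also show that the series does vanish for $l=2$ and some $\zeta\approx1.344\,i$.

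The analogues of \eqref{eq:elliptic} in higher degree are the Poincar\'e series of $K$-finite vectors in integrable holomorphic discrete series representations. \v Zunar \cite{zunar23, zunar24} proved that they span the spaces of scalar-valued and vector-valued Siegel cusp forms and, using Mui\'c's integral criterion \cite{muic09}, that each of them is non-zero once the level exceeds a threshold (see also \cite{zunar25, zunar26}). The threshold depends on the vector that is being averaged. In this paper, we prove non-vanishing results in which the group is fixed, while the weight, the $K$-type, and the center are all arbitrary.

We now state our results. Let $n\in\Z_{>0}$, let $\calH_n$ be the Siegel upper half-space of degree $n$, and let $K\cong\U(n)$ be the stabilizer of $iI_n$ in $\Sp_{2n}(\R)$. Let $(\rho,V)$ be an irreducible polynomial representation of $\GL_n(\C)$ of highest weight $\omega_1\geq\ldots\geq\omega_n>2n$. For $f:\calH_n\to V$, $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2n}(\R)$, and a discrete subgroup $\Gamma$, we write
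\[ \big(f\big|_\rho g\big)(z)=\rho(Cz+D)^{-1}f(g.z),\quad \pi_\rho(g)f=f\big|_\rho g^{-1},\quad P_{\Gamma,\rho}f=\sum_{\gamma\in\Gamma}f\big|_\rho\gamma. \]
Let $\calP$ be the space of $V$-valued polynomials on the space $\Sym_n(\C)$ of symmetric matrices. The $K$-finite vectors of the holomorphic discrete series representation $\pi_\rho$ are the functions
\[ f_F(z)=\rho\left(\frac1{2i}(z+iI_n)\right)^{-1}F\left((z-iI_n)(z+iI_n)^{-1}\right),\qquad F\in\calP. \]
If $F=\mu v$ for a scalar polynomial $\mu$ and $v\in V$, this is the function $f_{\mu,v}$ of \cite{zunar24}. The translate $\pi_\rho(g)f_F$ is centered at the point $g.(iI_n)$. We denote by $\Gamma_n(N)$ the principal congruence subgroup of level $N$ in $\Sp_{2n}(\Z)$.

\begin{theorem}\label{thm:main}
Let $p\geq n^3+2$ be a prime, and let $\Gamma$ be a subgroup of $\Gamma_n\big(4p^{2n+2}\big)$. Suppose that $\omega_n>2n$. Then, for every $F\in\calP\setminus\{0\}$ and every $g\in\Sp_{2n}(\R)$, we have
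\[ P_{\Gamma,\rho}\big(\pi_\rho(gk)f_F\big)\not\equiv0 \]
for all $k\in K$ outside a closed set of Haar measure zero.
\end{theorem}

In other words, the kernel of $P_{\Gamma,\rho}$ contains no irreducible subrepresentation of the restriction of $\pi_\rho$ to any maximal compact subgroup. For $n\geq2$, the exceptional set cannot be omitted: The $K$-types have unbounded dimension, whereas for $\Gamma$ of finite index, the space $S_\rho(\Gamma)$ of cusp forms is finite-dimensional. For one-dimensional $K$-types, the exceptional set is empty, and we obtain the following corollary.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be as in Thm.\,\ref{thm:main}. For all $k\in\Z_{>2n}$, $l\in\Z_{\geq0}$, and $\zeta\in\calH_n$, we have
\[ \sum_{\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma}\det(Cz+D)^{-k}\,\frac{\det(\gamma.z-\zeta)^l}{\det\left(\gamma.z-\overline\zeta\right)^{k+l}}\not\equiv0. \]
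In particular, if $\Gamma$ is the principal congruence subgroup of level $324$ in $\SL_2(\Z)$ and $k\geq3$, then none of the series \eqref{eq:elliptic} vanishes identically.
\end{corollary}

At the center $iI_n$, which is the one considered in \cite{zunar23, zunar24}, we prove more, with a bound on the level that does not even depend on $n$. The group $\GL_n(\C)$, the complexification of $K$, acts on $\calP$ by
\begin{equation}\label{eq:action}
(F|u)(w)=\rho\big(u^\top\big)F\big(uwu^\top\big).
\end{equation}
We call $F\in\calP\setminus\{0\}$ extreme if it is an eigenvector of some Borel subgroup of $\GL_n(\C)$, i.e., if it is a $K$-translate of a highest weight vector.

\begin{theorem}\label{thm:six}
Let $N\geq6$, and let $\Gamma$ be a subgroup of $\Gamma_n(N)$. Suppose that $\omega_n>\max\{2n,4\}$. Then, we have the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{thm:six:1} $P_{\Gamma,\rho}f_F\not\equiv0$ for every extreme $F\in\calP$. In particular, $P_{\Gamma,\rho}f_{\mu,v}\not\equiv0$ whenever $\mu$ is a product of powers of leading principal minors and $v$ is a highest weight vector for $\rho$.
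\item\label{thm:six:2} Each coefficient of the Taylor expansion at $w=0$ of
\[ \rho(I_n-w)^{-1}h\left(i(I_n+w)(I_n-w)^{-1}\right) \]
in the variables $w_{j,k}$, $j\leq k$, takes every value in $V$ as $h$ runs through $S_\rho(\Gamma_n(N))$.
\end{enumerate}
\end{theorem}

For instance, the thresholds for $\mu=\det^l$ tabulated in \cite[Table 1]{zunar23} for $n\leq2$ and $l\leq12$ can be replaced by $6$ for all $n$ and $l$, provided that the weight is at least $5$.

The proofs have three steps. In Sec.\ \ref{sec:theta}, we pair the Poincar\'e series with theta series with pluriharmonic coefficients. If a $K$-type is annihilated, a computation in the Fock model (cf.\ \cite{kashiwara_vergne78}) produces a space $\calQ$ of polynomials on $M_{m,n}(\C)$, invariant under $\Or_m(\C)\times\GL_n(\C)$, such that $Q(\partial)\vartheta(0)=0$ for all $Q\in\calQ$ and all theta functions $\vartheta$ of a fixed type on an abelian variety.

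In Sec.\ \ref{sec:taylor}, we identify $\C$ with $\overline\Q_p$ and show that this space of theta functions contains $p$-adic approximations to the functions $\exp\tr\big(x^\top Z+\frac12ZSZ^\top\big)$, where $x$ runs over a lattice and $S$ is a matrix over which we have no control. No assumption on complex multiplication or on the reduction type is needed. The use of congruences for Taylor coefficients, in particular modulo $5$ at the point $i$, goes back to \cite{osullivan_risager13}. Our use of the theorem of the cube is standard (cf.\ \cite{breen83}), and Prop.\,\ref{prop:five} is close to the integrality theorem of Bannai and Kobayashi \cite[\S2]{bannai_kobayashi10}. Lem.\,\ref{lem:spectral} is modeled on Coleman's description of the Hodge--Tate map \cite{coleman84} and Fargues' bound for its cokernel \cite{fargues08}. We give direct proofs of what we need.

In Sec.\ \ref{sec:poly}, we find a lattice point $x$ at which the approximation is good enough to force $Q(\partial)\vartheta(0)\neq0$. The main difficulty is that the degree of $Q$ is unbounded. We overcome it by turning the invariance of $\calQ$ into a system of differential equations of finite type whose coefficients are $p$-adically bounded independently of $\calQ$ and $S$. The theorems are deduced in Sec.\ \ref{sec:results}.

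\section{Preliminaries}

\subsection{Basic notation}
We denote by $M_{m,n}(\cdot)$ the set of $m\times n$ matrices and by $\Or_m$ the group defined by $o^\top o=I_m$. Vectors in $\C^r$ are rows unless they are identified as columns of a matrix. For a polynomial $Q(y)$ and a formal power series $h(Z)$ in the same number of variables, we put $[Q,h]=\big(Q(\partial_Z)h\big)(0)$. Checking on monomials, we see that
\begin{equation}\label{eq:adjoint}
[Q,h_1h_2]=[h_1(\partial_y)Q,h_2].
\end{equation}

\subsection{Holomorphic discrete series and Poincar\'e series}\label{subsec:hds}
Throughout, $\omega_n>2n$, and $V$ carries an inner product for which $\rho\big|_{\U(n)}$ is unitary. The matrix $\ell=\frac1{2i}\left(\begin{smallmatrix}I_n&-iI_n\\I_n&iI_n\end{smallmatrix}\right)$ maps $\calH_n$ onto $\calD_n=\{w\in\Sym_n(\C):I_n-w^*w>0\}$. We have $f_F=F\big|_\rho\ell$, and the function in Thm.\,\ref{thm:six}\ref{thm:six:2} is $h\big|_\rho\ell^{-1}$. Let $\mathsf v$ and $\mathsf v_\calD$ be corresponding invariant measures on $\calH_n$ and $\calD_n$. By \cite[\S3]{zunar24}, the inner product of $\pi_\rho$ is given on $\calP$ by
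\begin{equation}\label{eq:inner}
\scal GF=\int_{\calD_n}\scal{\rho(I_n-w^*w)G(w)}{F(w)}\,d\mathsf v_\calD(w),
\end{equation}
homogeneous polynomials of distinct degrees are orthogonal, and $K$ acts by the operators \eqref{eq:action} with $u\in\U(n)$. For a formal power series $G$, we define $\scal GF$ by truncating $G$ in any degree $\geq\deg F$. We have
\begin{equation}\label{eq:star}
\scal{G|u}F=\scal G{F|u^*},\qquad u\in\GL_n(\C),
\end{equation}
since both sides are holomorphic in $u$ and agree on $\U(n)$.

By \cite[Lem.\,3.5 and Prop.\,6.4]{zunar24}, the function $\norm{\rho(\Im z)^{1/2}f(z)}$ is $\mathsf v$-integrable for $f=f_F$, hence also for $f=\pi_\rho(g)f_F$. As $f$ is holomorphic, $P_{\Gamma,\rho}f$ therefore converges absolutely and locally uniformly for every discrete subgroup $\Gamma$.

\begin{lemma}\label{lem:unfold}
Let $N\geq3$, let $\Gamma$ be a subgroup of $\Gamma_n(N)$, and suppose that $P_{\Gamma,\rho}(\pi_\rho(g)f_F)\equiv0$. Then, $\big<h\big|_\rho g\ell^{-1},F\big>=0$ for all $h\in S_\rho(\Gamma_n(N))$.
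\end{lemma}

\begin{proof}
The function $\norm{\rho(\Im z)^{1/2}h(z)}$ is bounded \cite[Lem.\,4.1]{zunar24}, so we may unfold the Petersson integral of $h$ against the Poincar\'e series. After a change of variables, we find that the integral \eqref{eq:inner} converges absolutely and vanishes for $G=h\big|_\rho g\ell^{-1}$. Averaging over the rotations $w\mapsto e^{it}w$ shows that each homogeneous component of $F$ pairs only with the Taylor component of $G$ of the same degree.
\end{proof}

\subsection{Theta functions}
Let $A=\C^r/\Lambda$ be an abelian variety. Line bundles on $A$ correspond to pairs $(H,\chi)$ of a Hermitian form with $\Im H(\Lambda,\Lambda)\subseteq\Z$ and a semicharacter for $H$. The sections of such a bundle form the space $\Th(H,\chi)$ of entire functions $\vartheta$ such that
\[ \vartheta(Z+\lambda)=\chi(\lambda)\exp\left(\pi H(Z,\lambda)+\tfrac\pi2H(\lambda,\lambda)\right)\vartheta(Z),\qquad\lambda\in\Lambda. \]
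This space is non-zero if $H>0$. Pulling back the bundle by the translation $t_\xi$ multiplies it by a bundle $\phi_H(\xi)\in\mathrm{Pic}^0(A)$ that is additive in both $H$ and $\xi\in A$. For these facts, see \cite[Ch.\,2 and 3]{birkenhake_lange04}.

\subsection{Hurwitz series}\label{subsec:hurwitz}
Given an odd prime $p$, we fix an isomorphism of abstract fields $\C\cong\overline\Q_p$ and use it to regard $\Q_p$ as a subfield of $\C$ and $\abs\cdot_p$ as an absolute value on $\C$. Let $\calO$ be its valuation ring, $\frm$ the maximal ideal, and $\kappa=\overline\F_p$ the residue field. In Sections \ref{sec:taylor}--\ref{sec:results}, a bar denotes reduction. The Gauss norm $\norm Q_p$ of a polynomial is the largest absolute value of its coefficients.

Let $\Hu$ be the ring of formal power series $h(Z)$ all of whose partial derivatives at $0$, of all orders $\geq0$, lie in $\calO$. Let $\Hu^+$ be the ideal of those for which they lie in $\frm$, and let $\Hu_1$ be the multiplicative group $\{h\in\Hu:h(0)=1\}$. The following properties follow from the Leibniz and chain rules, and from the fact that the operators $\partial^\beta/\beta!$ preserve $\calO[y]$:
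\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} If $h(0)=0$ and $\partial_jh\in\Hu$ for all $j$, then $\exp h\in\Hu_1$.
\item\label{H2} If $h\in\Hu_1$ and $\varepsilon$ is a matrix with entries in $\frm$, then $h(Z\varepsilon)\in1+\Hu^+$.
\item\label{H3} If $h\in1+\Hu^+$, then $\norm{h(\partial)Q-Q}_p<\norm Q_p$ for every polynomial $Q\neq0$.
\end{enumerate}

\section{Theta series with pluriharmonic coefficients}\label{sec:theta}

Let $m$ be an even integer with $2n\leq m<2\omega_n$, and let $L\subseteq\R^m$ be a unimodular integral lattice. Let $q$ and $N\geq3$ be positive integers such that
\begin{equation}\label{eq:level}
L\text{ is even and }N=q,\qquad\text{or}\qquad q\text{ is even and }N=2q.
\end{equation}
Thus, $\sqrt q\,L$ is an even lattice of level dividing $N$. Let $L^n\subseteq M_{m,n}(\R)$ consist of the matrices with columns in $L$. For $a\in L^n/qL^n$, $z\in\calH_n$, and $Z\in M_{m,n}(\C)$, let
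\[ \Theta_a(z,Z)=\sum_{x\in a+qL^n}\exp\tr\left(\pi iq^{-1}x^\top xz+2\pi i\,x^\top Z\right). \]
By the classical transformation law (see \cite[Ch.\,1, \S3]{andrianov_zhuravlev95} and \cite[Ch.\,II]{freitag91}), for $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2n}(\Z)$ and $J=Cz+D$, the function
\begin{equation}\label{eq:law}
\det J^{-\frac m2}\,\exp\tr\left(-\pi iq\,ZJ^{-1}CZ^\top\right)\Theta_a\left(\gamma.z,ZJ^{-1}\right)
\end{equation}
is a linear combination of the functions $\Theta_{a'}(z,Z)$, and it equals $\Theta_a(z,Z)$ if $\gamma\in\Gamma_n(N)$.

The representation $\rho_0=\rho\otimes\det^{-m/2}$ extends to a homogeneous polynomial map on $M_{n,n}(\C)$ that vanishes on singular matrices. For $v\in V$ and $c\in M_{m,n}(\C)$ with $c^\top c=0$, we define
\[ h_{a,c,v}(z)=\sum_{x\in a+qL^n}\rho_0\big(x^\top c\big)v\,\exp\tr\left(\pi iq^{-1}x^\top xz\right). \]
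The operator $\rho_0\big(\partial_Z^\top c\big)$ differentiates only along the subspace $c\,M_{n,n}(\C)$, on which $Z^\top Z=0$. Thus, when it is evaluated at $Z=0$, a factor that depends only on $Z^\top Z$ acts as a constant. Applying it to \eqref{eq:law}, we see that $h_{a,c,v}\big|_\rho\gamma$ is a linear combination of the series $h_{a',c,v}$ and equals $h_{a,c,v}$ if $\gamma\in\Gamma_n(N)$. Only matrices $x$ of rank $n$ contribute to these series, so $h_{a,c,v}\in S_\rho(\Gamma_n(N))$.

Let $\zeta\in\calH_n$, $\upsilon=\Im\zeta$, and
\[ g_\zeta=\begin{pmatrix}I_n&\Re\zeta\\0&I_n\end{pmatrix}\begin{pmatrix}\upsilon^{1/2}&0\\0&\upsilon^{-1/2}\end{pmatrix}. \]
The abelian variety $M_{m,n}(\C)/(L^n+L^n\zeta)$ carries the pair
\[ H_\zeta(Z,Z')=\tr\left(Z\upsilon^{-1}Z'^*\right),\qquad\chi(\lambda+\lambda'\zeta)=(-1)^{\tr(\lambda^\top\lambda')}. \]
Fourier expansion with respect to $L^n$ shows that the functions
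\[ \vartheta_a(Z)=\exp\tr\left(\tfrac{\pi q}2Z\upsilon^{-1}Z^\top\right)\Theta_a(\zeta,Z) \]
form a basis of $\Th(qH_\zeta,\chi^q)$. For $y\in M_{m,n}(\C)$, we put
\[ G_{y,c,v}(w)=\exp\tr\left(-\tfrac1{2\pi}y^\top yw\right)\rho_0\big(y^\top c\big)v. \]

\begin{lemma}\label{lem:fock}
Let $u=-iq^{-1/2}\upsilon^{1/2}$. There exists $C\in\C^\times$ such that, as formal power series in $w$,
\[ \big(h_{a,c,v}\big|_\rho g_\zeta\ell^{-1}\big)(w)=C\,\big[G_{y,c,v}(w),\vartheta_a(Zu)\big]. \]
\end{lemma}

\begin{proof}
Write $x'=q^{-1/2}x\upsilon^{1/2}$ and $b_x=\exp\tr\big(\pi iq^{-1}x^\top x\,\Re\zeta\big)$. Then,
\begin{align*}
\big(h_{a,c,v}\big|_\rho g_\zeta\big)(z)&=\det\upsilon^{\frac m4}\sum_xb_x\,\rho_0\big(x'^\top c\big)v\,\exp\tr\big(\pi i\,x'^\top x'z\big),\\
\vartheta_a(Zu)&=\sum_xb_x\exp\tr\left(-\pi x'^\top x'+2\pi x'^\top Z-\tfrac\pi2Z^\top Z\right).
\end{align*}
Both series converge locally uniformly, so we may compare them term by term. Let $z=i(I_n+w)(I_n-w)^{-1}$. The operator $\exp\tr\big(-\frac1{2\pi}\partial_Z^\top\partial_Zw\big)$ takes the exponential in the second sum to
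\[ \det(I_n-w)^{-\frac m2}\exp\tr\left(\pi i\,x'^\top x'z+\left(2\pi x'^\top Z-\tfrac\pi2Z^\top Z\right)(I_n-w)^{-1}\right). \]
Indeed, it suffices to check this for real $w$, and an orthogonal change of variables then reduces it to the heat flow of a Gaussian in one variable. Applying $\rho_0\big(\partial_Z^\top c\big)v$ at $Z=0$, we obtain
\[ \rho_0(2\pi I_n)\,\rho(I_n-w)^{-1}\rho_0\big(x'^\top c\big)v\,\exp\tr\big(\pi i\,x'^\top x'z\big). \]
As $\rho_0(2\pi I_n)$ is a scalar, the lemma follows.
\end{proof}

Let $c_0,c_1\in M_{m,n}(\C)$ be the matrices $\binom{I_n}{iI_n}$ and $\frac12\binom{I_n}{-iI_n}$, padded with rows of zeros. For $T\in\Sym_n(\C)$ and $x_T=c_1+\frac12c_0T$, we have
\begin{equation}\label{eq:xT}
c_0^\top c_0=0,\qquad x_T^\top x_T=T,\qquad x_T^\top c_0=I_n.
\end{equation}
Given a subgroup $B$ of $\GL_n(\C)$, we call a space $\calQ$ of polynomials on $M_{m,n}(\C)$ a $B$-space if it is non-zero, finite-dimensional, and stable under the substitutions $y\mapsto oyb$ with $o\in\Or_m(\C)$ and $b\in B$.

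\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be a subgroup of $\Gamma_n(N)$, and let $B$ be a subgroup of $\GL_n(\C)$ containing $\C^\times I_n$ and $\upsilon^{1/2}$. Let $U\neq0$ be a finite-dimensional $B$-stable subspace of $\calP$ such that $P_{\Gamma,\rho}(\pi_\rho(g_\zeta)f_F)\equiv0$ for all $F\in U$. Then, there exists a $B^*$-space $\calQ$, where $B^*=\{b^*:b\in B\}$, such that
\[ [Q,\vartheta]=0,\qquad Q\in\calQ,\ \vartheta\in\Th(qH_\zeta,\chi^q). \]
\end{proposition}

\begin{proof}
Let $\calQ$ be spanned by the polynomials $y\mapsto\scal{G_{y,c,v}}F$, where $F\in U$, $v\in V$, and $c^\top c=0$. Their degrees are bounded. By \eqref{eq:xT}, the functions $G_{y,c,v}$ include all $\exp\tr(Tw)\,v$, whose truncations span the polynomials of any given degree. Hence, $\calQ\neq0$. Since
\[ G_{oy,c,v}=G_{y,o^\top c,v}\qquad\text{and}\qquad G_{yb,c,v}=\det b^{-\frac m2}\,G_{y,c,v}|b, \]
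$\calQ$ is a $B^*$-space by \eqref{eq:star}. By Lemmas \ref{lem:unfold} and \ref{lem:fock}, we have $[Q(yu),\vartheta_a]=[Q,\vartheta_a(Zu)]=0$ for all $Q\in\calQ$ and all $a$. The claim follows since $u\in B^*$.
\end{proof}

\section{Taylor expansions of theta functions}\label{sec:taylor}

Let $p$ be an odd prime, and let $A=\C^r/\Lambda$ be an abelian variety. Through $\C\cong\overline\Q_p$, the variety $A$ and any finite collection of points, divisors, and functions on it are defined over a finite extension of $\Q_p$. We denote its ring of integers by $\mathfrak o$ and enlarge it whenever necessary. By the semi-abelian reduction theorem \cite[\S7.4]{blr90}, $A$ is the generic fiber of a semi-abelian scheme $\calA$ over $\mathfrak o$, to which its endomorphisms extend. An isogeny $A\to A$ divides a non-zero integer, so it induces an isogeny of the special fiber.

Let $R\cong\mathfrak o[[t_1,\ldots,t_r]]$ be the completed local ring of $\calA$ at the origin $\overline0$ of the special fiber. We choose linear coordinates $Z$ on $\C^r$ such that $\partial_1,\ldots,\partial_r$ form a basis of $\mathrm{Lie}(\calA)$. These derivations preserve $R$, so Taylor expansion in $Z$ embeds $R$ into $\Hu$.

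We call an effective divisor on $A$ good if its closure in $\calA$ does not contain $\overline0$. We call a theta function $\vartheta$ good if its divisor is good and $\vartheta(0)=1$. Pullbacks by homomorphisms preserve both properties.

\begin{lemma}\label{lem:good}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{good:1} Given finitely many effective divisors $D_j$ and isogenies $\varphi_j:A\to A$, there exists $\xi\in A$ such that all the divisors $t_{\varphi_j(\xi)}^*D_j$ are good.
\item\label{good:2} If a rational function $f$ on $A$ has good divisors of zeros and poles and $f(0)=1$, then $f\in R^\times$.
\item\label{good:3} If $\vartheta$ is good, then $\partial_j\partial_k\log\vartheta\in\C+R$ for all $j,k$. Hence,
\[ \vartheta\in\exp\left(\eta Z^\top+\tfrac12ZSZ^\top\right)\Hu_1, \]
where $\eta$ and $S$ are the gradient and the Hessian of $\log\vartheta$ at $0$.
\item\label{good:4} If $\psi$ is a quotient of two good theta functions with the same Hermitian form, then $\psi\in\exp\big(\eta Z^\top\big)\Hu_1$, where $\eta$ is the gradient of $\psi$ at $0$.
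\end{enumerate}
\end{lemma}

\begin{proof}
\ref{good:1} The special fiber is irreducible, each $\varphi_j$ is surjective on it, and the closure of $D_j$ meets it in a proper closed subset. Choose a point of the special fiber whose image under each $\varphi_j$ avoids the corresponding subset, and lift it to $\xi\in\calA(\mathfrak o)$ by smoothness.

\ref{good:2} The local ring of $\calA$ at $\overline0$ is factorial, and the only prime divisor through $\overline0$ along which $f$ can have a zero or a pole is the special fiber. Thus, $f$ is a unit times a power of a uniformizer of $\mathfrak o$, and the power is trivial since $f(0)=1$.

\ref{good:3} The function
\[ \frac{\vartheta(X+Y+Z)\,\vartheta(X)\,\vartheta(Y)\,\vartheta(Z)}{\vartheta(X+Y)\,\vartheta(X+Z)\,\vartheta(Y+Z)} \]
is periodic in each variable, so it is a unit by \ref{good:2} for $A^3$. Applying $\partial_{X_j}\partial_{Y_k}$ to its logarithm and setting $X=Y=0$ gives $\partial_j\partial_k\log\vartheta-S_{j,k}\in R$. Now use \ref{H1}.

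\ref{good:4} The same argument applied to the periodic function $\psi(X+Z)/\psi(X)\psi(Z)$ gives $\partial_j\log\psi-\eta_j\in R$.
\end{proof}

The next lemma shows that twisting by characters of $p$-power order produces gradients that are large in every direction.

\begin{lemma}\label{lem:spectral}
Let $\varpi\in\C$ satisfy $\varpi\Lambda\subseteq\Lambda$ and $0<\abs\varpi_p<1$. Suppose that for some pair $(H,\chi)$ and every character $\alpha$ of $\Lambda/\varpi\Lambda$, we are given a good $\vartheta_\alpha\in\Th(H,\chi\alpha)$. Let $\eta_\alpha$ be the gradient at $0$ of $\psi_\alpha=\vartheta_\alpha/\vartheta_1$. Then, we have the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{spec:1} $\psi_\alpha(\varpi Z)\in R^\times$, and $\alpha\mapsto\eta_\alpha$ induces a homomorphism to $\varpi^{-1}\calO^r/\calO^r$.
\item\label{spec:2} Let $\nu\in\calO^r\setminus\frm^r$ and $\partial_\nu=\sum_j\nu_j\partial_j$. The number
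\[ b=\abs\varpi_p\max\Big\{1,\ \max_\alpha\big|\eta_\alpha\nu^\top\big|_p\Big\} \]
is at least $p^{-1/(p-1)}$. If $\partial_\nu^p=\partial_\nu$ on the special fiber, then $b\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{spec:1} Apply Lem.\,\ref{lem:good}\ref{good:2} to the periodic functions $\psi_\alpha(\varpi Z)$ and $\psi_\alpha\psi_\beta/\psi_{\alpha\beta}$.

\ref{spec:2} Let $G$ be the group of points of $\ker\varpi$ that lie in $\calA(\mathfrak o)$ and reduce to $\overline0$. It acts faithfully on $R$ by translations. Since $\varpi$ is an isogeny of the special fiber, $R$ is finite over $\varpi^*R$, and it is free since both rings are regular. Its rank is the order of the kernel of $\varpi$ on the formal group, which is $\#G$ since the generic fiber has characteristic $0$. As $\varpi^*R$ is normal, it follows that $R^G=\varpi^*R$.

The units $\psi_\alpha(\varpi Z)$ are eigenfunctions of $\ker\varpi$ and realize all its characters, hence all characters of $G$. Decomposing $f\in R$ under $G$, we thus obtain $f_\alpha\in R$ such that
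\[ \#G\cdot f(Z)=\sum_\alpha(\psi_\alpha f_\alpha)(\varpi Z). \]
By Lem.\,\ref{lem:good}\ref{good:4}, $\psi_\alpha f_\alpha\in\exp\big(\eta_\alpha Z^\top\big)\Hu$, so
\[ \abs{\#G\cdot\big(\partial_\nu^jf\big)(0)}_p\leq b^j,\qquad f\in R,\ j\in\Z_{\geq0}. \]
Choose $t\in R$ with $t(0)=0$ and $(\partial_\nu t)(0)=1$. Taking $f=t^j$, we get $b^j\geq\abs{\#G\cdot j!}_p\geq\abs{\#G}_p\,p^{-j/(p-1)}$ for all $j$, which proves the first claim. For the second one, take $f=t$ and let $j$ run over the powers of $p$, for which $(\partial_\nu^jt)(0)$ is a unit.
\end{proof}

\begin{proposition}\label{prop:general}
Let $H$ be a positive definite Hermitian form with $\Im H(\Lambda,\Lambda)\subseteq\Z$, and let $M=p^e$ with $e\geq1$. Then, there exist $u\in\GL_r(\C)$ and $S\in\Sym_r(\C)$ with the following property: for every $x\in p^{1-e}\Z^r$, some $\vartheta\in\Th(2M^2H,1)$ satisfies
\[ \vartheta(Zu)\in\exp\left(xZ^\top+\tfrac12ZSZ^\top\right)\left(1+\Hu^+\right). \]
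\end{proposition}

\begin{proof}
The statement does not depend on the choice of linear coordinates, so we use the ones fixed above. Let $\alpha$ be a character of $\Lambda/M\Lambda$. The bundle $(2H,\alpha)$ is the square of the bundle of an effective divisor $D$, so it has a section with divisor $t_\xi^*D+t_{-\xi}^*D$ for every $\xi\in A$. By Lem.\,\ref{lem:good}\ref{good:1}, there is thus a good $\vartheta_\alpha\in\Th(2H,\alpha)$. Note that $\vartheta_\alpha(MZ)\in\Th(2M^2H,1)$.

The function $\vartheta_1(-Z)/\vartheta_1(Z)$ is periodic, hence in $R^\times$. As $p$ is odd, the gradient of $\vartheta_1$ at $0$ lies in $\calO^r$. With $\eta_\alpha$ as in Lem.\,\ref{lem:spectral} for $\varpi=M$, Lem.\,\ref{lem:good} now gives a matrix $S_0$ such that
\begin{equation}\label{eq:shape}
\vartheta_\alpha\in\exp\left(\eta_\alpha Z^\top+\tfrac12ZS_0Z^\top\right)\Hu_1\qquad\text{for all }\alpha.
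\end{equation}
By Lem.\,\ref{lem:spectral}\ref{spec:2}, we have
\begin{equation}\label{eq:large}
\max_\alpha\big|\eta_\alpha\nu^\top\big|_p>p^{e-1}\max_j\abs{\nu_j}_p,\qquad\nu\in\C^r\setminus\{0\}.
\end{equation}
Hence, the $\calO$-module generated by the $\eta_\alpha$ is free of rank $r$, and by Nakayama's lemma it has a basis of the form $\eta_{\alpha_1},\ldots,\eta_{\alpha_r}$. Let $\varepsilon\in\GL_r(\C)$ be such that $\eta_{\alpha_j}(Z\varepsilon)^\top=p^{1-e}Z_j$ for all $j$. By \eqref{eq:large} applied to the rows of $\varepsilon$, its entries lie in $\frm$.

Let $x=p^{1-e}(k_1,\ldots,k_r)$ and $\alpha=\prod_j\alpha_j^{k_j}$. By Lem.\,\ref{lem:spectral}\ref{spec:1}, we may replace $\eta_\alpha$ in \eqref{eq:shape} by $\sum_jk_j\eta_{\alpha_j}$. By \ref{H2}, the proposition holds with $\vartheta(Z)=\vartheta_\alpha(MZ)$, $u=M^{-1}\varepsilon$, and $S=\varepsilon S_0\varepsilon^\top$.
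\end{proof}

At the point $iI_n$, the Gaussian factor disappears, and no divisibility condition is needed. We use the notation of Sec.\ \ref{sec:theta}.

\begin{proposition}\label{prop:five}
Let $p=5$, $\zeta=iI_n$, and $q\geq6$. Then, there exist $\Omega\in\C^\times$ and $o\in\Or_m(\C)$ with the following property: for every $x\in M_{m,n}(\Z_5)$, some $\vartheta\in\Th(qH_\zeta,\chi^q)$ satisfies
\[ \vartheta(\Omega oZ)\in\exp\tr\big(x^\top Z\big)+\Hu^+. \]
\end{proposition}

\begin{proof}
Here, $\Lambda=L^n\otimes\Z[i]$ and $A\cong E^r$, where $r=mn$ and $E=\C/\Z[i]$. The curve $E$ has good ordinary reduction at $5$. Thus, for a suitable $\Omega$, the derivation $D=\Omega\frac d{dz}$ generates the Lie algebra of its good model and satisfies $D^5=D$ on the special fiber. The lattice $L\otimes\Z_5\subseteq\C^m$ has determinant $1$, so it has an orthonormal basis, which we take as the columns of $o$. After the substitution $Z\mapsto\Omega oZ$, the coordinate derivations $\partial_1,\ldots,\partial_r$ form a basis of $\mathrm{Lie}(\calA)$, and every $\Z_5$-linear combination $\partial_\nu$ of them satisfies $\partial_\nu^5=\partial_\nu$ on the special fiber. We now write $Z$ and $x$ as rows of length $r$.

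The algebra $\overline\Hu=\Hu/\Hu^+$ is the linear dual of $\kappa[y]$. The operators $\delta_j=\partial_j^5-\partial_j$ are derivations of $\overline\Hu$ that annihilate the image of $R$. Their common kernel $\calE$ is dual to $\kappa[y]/(y_1^5-y_1,\ldots,y_r^5-y_r)$, so it has the basis $\exp\big(xZ^\top\big)$, $x\in\F_5^r$. We must show that the image $W$ of $\Th(qH_\zeta,\chi^q)\cap\Hu$ in $\overline\Hu$ contains $\calE$.

Let $\varpi\in\{2\pm i\}$ be such that $\abs\varpi_5<1$. For each character $\alpha$ of $\Lambda/\varpi\Lambda$, let $D_\alpha$ be an effective divisor of the bundle $(H_\zeta,\chi\alpha)$. The divisors $\varpi^*D_\alpha$ are linearly equivalent, with Hermitian form $5H_\zeta$. Since $q>5$, there is an effective divisor $D'$ such that every $\varpi^*D_\alpha+D'$ belongs to $(qH_\zeta,\chi^q)$. This remains true if we replace $D_\alpha$ by $t_{(q-5)\varpi\xi}^*D_\alpha$ and $D'$ by $t_{-5\xi}^*D'$. By Lem.\,\ref{lem:good}\ref{good:1}, we thus obtain a family $(\vartheta_\alpha)$ as in Lem.\,\ref{lem:spectral} and a good $\vartheta'$ such that, writing $\theta(Z)=\vartheta_1(\varpi Z)\vartheta'(Z)$,
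\begin{equation}\label{eq:family}
\psi_\alpha(\varpi Z)\,\theta(Z)=\vartheta_\alpha(\varpi Z)\,\vartheta'(Z)\in\Th(qH_\zeta,\chi^q)\qquad\text{for all }\alpha.
\end{equation}

By Lem.\,\ref{lem:good}\ref{good:4} and \ref{H2}, the reduction of $\psi_\alpha(\varpi Z)\in R$ is $\exp\big(x_\alpha Z^\top\big)$, where $x_\alpha$ is the reduction of $\varpi\eta_\alpha$. It lies in $\calE$, so $\alpha\mapsto x_\alpha$ is a homomorphism to $\F_5^r$. This homomorphism is surjective: otherwise, some $\nu\in\Z^r\setminus5\Z^r$ would be orthogonal to its image, and Lem.\,\ref{lem:spectral}\ref{spec:2} would fail with $b<1$.

Next, we show that $\theta\in\Hu_1$ and $\overline\theta\in\calE$. Since $\chi^2=1$, the function $f(Z)=\theta(iZ)^2/\theta(Z)^2$ is periodic, hence in $R^\times$. If $\eta$ and $S$ are the gradient and the Hessian of $\log\theta$ at $0$, then those of $\log f$ are $2(i-1)\eta$ and $-4S$. So $\eta$ and $S$ are integral, and $\theta\in\Hu_1$ by Lem.\,\ref{lem:good}\ref{good:3}. Put $g_j=\delta_j\overline\theta/\overline\theta$. Since our derivations commute, Lem.\,\ref{lem:good}\ref{good:3} gives
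\[ \partial_k\partial_lg_j=\delta_j\,\overline{\partial_k\partial_l\log\theta}=0, \]
so $g_j$ is the sum of a constant and a linear form. The equality $\delta_j\overline f=0$ reads $i\,g_j(iZ)=g_j(Z)$. As $i$ and $i^2$ differ from $1$ in $\kappa$, it follows that $g_j=0$, i.e., $\overline\theta\in\calE$.

By \eqref{eq:family}, $W$ contains $\calE\overline\theta$. In the group algebra $\calE$ of $\F_5^r$, we have $\overline\theta^5=\overline\theta(0)^5=1$. Hence, $\calE\overline\theta=\calE$.
\end{proof}

\section{Invariant spaces of polynomials}\label{sec:poly}

In this section, $p$ is an odd prime and $m\geq2n$. Since symmetric matrices over $\F_p$ are congruent to diagonal ones and every element of $\F_p$ is a sum of two squares, we have
\begin{equation}\label{eq:gram}
\Sym_n(\F_p)=\left\{x^\top x:x\in M_{m,n}(\F_p)\right\}.
\end{equation}

\begin{lemma}\label{lem:borel}
Let $B$ be a Borel subgroup of $\GL_n(\C)$, and let $\calQ$ be a $B$-space. Then, there exist $Q\in\calQ$ and $x\in M_{m,n}(\Z)$ such that $\abs{Q(x)}_p=\norm Q_p=1$.
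\end{lemma}

\begin{proof}
By the Iwasawa decomposition, there is $\gamma\in\GL_n(\calO)$ such that $\gamma^{-1}B\gamma$ is upper-triangular. Let $d(T)$ be the product of the leading principal minors of $\overline\gamma^\top T\overline\gamma$, a homogeneous polynomial on $\Sym_n(\kappa)$. We call $y\in M_{m,n}(\calO)$ regular if $d\big(\overline y^\top\overline y\big)\neq0$. Every unimodular quadratic $\calO$-module has an orthonormal basis. Hence, the Gram--Schmidt process applied to the columns of $y\gamma$ shows that the regular matrices form a single orbit of $\Or_m(\calO)\times(B\cap\GL_n(\calO))$.

We claim that some $x\in M_{m,n}(\Z)$ is regular. Write $\overline\gamma$ as the product of a permutation matrix, a lower unitriangular matrix, and an upper-triangular matrix. The first factor only permutes the variables of $d$, and the third one multiplies $d$ by a constant, so we may assume that $\overline\gamma$ is lower unitriangular. Give $T_{j,k}$ the weight $jk$. The entry $(j,k)$ of $\overline\gamma^\top T\overline\gamma$ is then $T_{j,k}$ plus terms of higher weight. By the rearrangement inequality, the part of lowest weight in the $l$th leading minor is $\pm\prod_{j+k=l+1}T_{j,k}$. Thus, $d$ contains a monomial all of whose exponents are at most $2<p$. A homogeneous polynomial with a monomial whose exponents are less than $p$ does not vanish at all $\F_p$-points \cite[Thm.\,1.2]{alon99}. The claim follows by \eqref{eq:gram}.

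Take $Q_0\in\calQ$ with $\norm{Q_0}_p=1$. Since $\kappa$ is infinite, $Q_0(y_0)$ is a unit for some regular $y_0$. Writing $y_0=oxb$ with $o\in\Or_m(\calO)$ and $b\in B\cap\GL_n(\calO)$, we can take $Q(y)=Q_0(oyb)$.
\end{proof}

We now allow a Gaussian factor. For $1\leq j,k\leq n$, $1\leq b,b'\leq m$, and $S\in\Sym_n(\C)$, we define the following operators on polynomials in $y\in M_{m,n}(\C)$:
\[ E_{j,k}=\sum_by_{b,j}\partial_{b,k},\qquad O_{b,b'}=\sum_j\left(y_{b,j}\partial_{b',j}-y_{b',j}\partial_{b,j}\right), \]
\[ \Delta_{j,k}=\sum_b\partial_{b,j}\partial_{b,k},\qquad \mathcal T_S=\exp\Big(\tfrac12\sum_{j,k}S_{j,k}\Delta_{j,k}\Big). \]
A $\GL_n(\C)$-space is stable under all $E_{j,k}$ and $O_{b,b'}$. By \ref{H1}--\ref{H3}, for $Q\neq0$,
\begin{equation}\label{eq:small}
\norm{\mathcal T_SQ-Q}_p<\norm Q_p\qquad\text{if }S\text{ has entries in }\frm.
\end{equation}
Since $p$ is odd, every $S$ can be written as
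\begin{equation}\label{eq:diag}
S=\gamma^\top\diag(s_1,\ldots,s_n)\,\gamma,\qquad\gamma\in\GL_n(\calO),\quad\abs{s_1}_p\geq\ldots\geq\abs{s_n}_p.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $p\geq n^3+2$, and let $\calQ$ be a $\GL_n(\C)$-space. Suppose that no $\abs{s_j}_p$ in \eqref{eq:diag} lies in $\left[p^{-2},1\right[$. Then, there exist $\phi\in\mathcal T_S\calQ\setminus\{0\}$ and $x\in M_{m,n}(\Z)$ such that
\[ \abs{\phi(x)}_p=\norm{\phi(x+py)}_p. \]
\end{lemma}

\begin{proof}
The substitution $y\mapsto y\gamma$ preserves $\calQ$ and the Gauss norm. Thus, we may assume that $S$ is diagonal, provided that we look for $x$ in $X=M_{m,n}(\Z)\gamma^{-1}$. Let $a$ be the number of indices $j$ with $\abs{s_j}_p\geq1$. By \eqref{eq:small}, applied to $\phi(x+py)$ and the matrix $p^{-2}\diag(0,\ldots,0,s_{a+1},\ldots,s_n)$, we may also assume that $s_j=0$ for $j>a$.

\emph{Step 1: The differential equations.} The $\calO$-module $\Phi=\mathcal T_S(\calQ\cap\calO[y])$ is non-zero and finitely generated. It is stable under the operators $O_{b,b'}$ and $\mathcal T_SE_{j,k}\mathcal T_S^{-1}=E_{j,k}+s_j\Delta_{j,k}$. Taking $\calO$-linear combinations, we see that it is stable under
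\begin{equation}\label{eq:system}
\begin{gathered}
O_{b,b'},\qquad E_{j,k}\quad(j>a),\qquad E_{k,j}-\frac{s_k}{s_j}E_{j,k}\quad(j<k\leq a),\\
\Delta_{j,k}+s_j^{-1}E_{j,k}\quad(j\leq a).
\end{gathered}
\end{equation}
All of these have coefficients in $\calO[y]$. Their principal symbols at a point $x_0\in X$ are linear and quadratic forms in $\xi\in M_{m,n}$. We will choose $x_0$ so that the reductions of these forms have no common zero $\xi\neq0$.

\emph{Step 2: The choice of $x_0$.} Let $0=n_0<n_1<\ldots<n_t=n$ be the endpoints of the maximal intervals of indices on which $\abs{s_j}_p$ is constant, and put $m_l=n_l-n_{l-1}$. Let $\sigma_l\in\GL_{m_l}(\kappa)$ be the reduction of $\diag(s_j/s_{n_l})_{n_{l-1}<j\leq n_l}$ if $s_{n_l}\neq0$, and the identity matrix otherwise. For $G\in\Sym_n(\kappa)$, let $G^{(l)}$ be its leading $n_l\times n_l$ block. We call $G$ generic if, for every $l$, the block $G^{(l)}$ is invertible and $\sigma_lG_l$ has distinct eigenvalues, where $G_l$ is the Schur complement of $G^{(l-1)}$ in $G^{(l)}$.

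The entries of $\det G^{(l-1)}\cdot G_l$ are minors of $G$ of size $n_{l-1}+1$. Thus, genericity is the non-vanishing of a product of determinants and discriminants of total degree
\[ \sum_l\big(n_l+(n_{l-1}+1)\,m_l(m_l-1)\big)\leq n\sum_lm_l^2\leq n^3<p. \]
This product is not the zero polynomial, as diagonal matrices show. Hence, some $G\in\overline\gamma\,\Sym_n(\F_p)\,\overline\gamma^\top$ is generic. By \eqref{eq:gram}, there is $x_0\in X$ such that $\overline x_0^\top\overline x_0=G^{-1}$.

\emph{Step 3: The symbols.} Let $\xi\in M_{m,n}(\kappa)$ be a common zero of the reduced symbols at $x_0$. The symbols of the $O_{b,b'}$ vanish if and only if $\overline x_0\xi^\top$ is symmetric, i.e., if and only if
\begin{equation}\label{eq:subspace}
\xi=\overline x_0W\qquad\text{for some }W\in\Sym_n(\kappa).
\end{equation}
Put $Y=G^{-1}W$. The symbols of $E_{j,k}$ and $\Delta_{j,k}$ are the entries of $\overline x_0^\top\xi=Y$ and $\xi^\top\xi=GY^2$, respectively. The remaining linear equations say that $Y$ is block upper-triangular, that its diagonal blocks satisfy $Y_l\sigma_l=\sigma_lY_l^\top$, and that its last $n-a$ rows vanish. The quadratic equations say that the first $a$ rows, hence the first $a$ columns, of the symmetric matrix $GY^2$ vanish. So $Y^2$ annihilates the column space of $Y$, i.e., $Y^3=0$.

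On the other hand, $Y$ acts on columns as a $G$-self-adjoint operator and preserves the flag $(\kappa^{n_l})_l$, on whose members $G$ is non-degenerate. It therefore preserves the $G$-orthogonal splitting of this flag. On the $l$th summand, identified with $\kappa^{n_l}/\kappa^{n_{l-1}}$, the operator and the form have matrices $Y_l$ and $G_l$. Thus, $Y_l^\top G_l=G_lY_l$, and $Y_l$ commutes with $\sigma_lG_l$. By genericity, every $Y_l$ is diagonalizable, and so is $Y$. Hence, $Y=0$ and $\xi=0$.

\emph{Step 4: The derivatives.} Let $d=n(n+1)/2$, which is the dimension of the space \eqref{eq:subspace}, and note that $d\leq p-2$. By Step 3, the restrictions of the reduced symbols to this space generate an ideal that contains a regular sequence of $d$ quadrics. The quotient by such a sequence has Hilbert series $(1+T)^d$. Thus, the ideal generated by the reduced symbols contains all forms of degree greater than $d$. By Nakayama's lemma, the same holds over $\calO$.

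Denote the operators \eqref{eq:system} by $\mathcal L_1,\mathcal L_2,\ldots$. For $\abs\beta>d$, we have shown that there are forms $e_k\in\calO[\xi]$ of degree less than $\abs\beta$ such that
\[ \big(\partial^\beta\phi\big)(x_0)-\sum_k\big(e_k(\partial)\mathcal L_k\phi\big)(x_0) \]
is, for all $\phi$, an $\calO$-linear combination of derivatives of $\phi$ at $x_0$ of order less than $\abs\beta$. Since $\mathcal L_k\Phi\subseteq\Phi$, induction on $\abs\beta$ shows that
\[ \delta=\max\left\{\big|\big(\partial^\beta\phi\big)(x_0)\big|_p:\phi\in\Phi,\ \beta\text{ arbitrary}\right\}>0 \]
is attained for some $\phi\in\Phi$ and $\abs\beta\leq d$. We fix this $\phi$.

The polynomial $\phi(x_0+py)$ has a coefficient of absolute value at least $\delta p^{-d}$. Its coefficients of degree $j>d$ have absolute value at most $\delta\abs{p^j/j!}_p<\delta p^{-d}$. Indeed, this is clear for $j<p$, and for $j\geq p$ we have $\mathrm{ord}_p(p^j/j!)\geq j-\frac{j-1}{p-1}\geq p-1>d$. After scaling $\phi$ so that $\norm{\phi(x_0+py)}_p=1$, the reduction of $\phi(x_0+py)$ is thus a non-zero polynomial of degree less than $p$. It cannot vanish on $M_{m,n}(\F_p)\overline\gamma^{-1}$. So $\phi(x)$ is a unit for some $x\in x_0+pX$, which proves the lemma.
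\end{proof}

\begin{proposition}\label{prop:dominant}
Let $p\geq n^3+2$, let $\calQ$ be a $\GL_n(\C)$-space, and let $S\in\Sym_n(\C)$. Then, there exist $\phi\in\mathcal T_S\calQ\setminus\{0\}$ and $x\in p^{-n}M_{m,n}(\Z)$ such that
\[ \abs{\phi(x)}_p=\norm{\phi(x+y)}_p. \]
\end{proposition}

\begin{proof}
For $l\in\Z$, the substitution $y\mapsto p^{-l}y$ takes $\mathcal T_S\calQ$ to $\mathcal T_{p^{2l}S}\calQ$. Suppose that for some $l\in\{1,\ldots,n\}$, no $\abs{s_j}_p$ in \eqref{eq:diag} lies in $\left[p^{2l-2},p^{2l}\right[$. Then, Lem.\,\ref{lem:gap} applies to $p^{2l}S$ and gives $\phi\neq0$ and $x\in p^{-l}M_{m,n}(\Z)$ such that
\[ \abs{\phi(x)}_p=\big\|\phi\big(x+p^{1-l}y\big)\big\|_p\geq\norm{\phi(x+y)}_p\geq\abs{\phi(x)}_p. \]
Otherwise, each of these $n$ disjoint intervals contains one of the $n$ numbers $\abs{s_j}_p$, so $p^{2n}S$ has entries in $\frm$. By Lem.\,\ref{lem:borel} and \eqref{eq:small}, there are then $\phi\neq0$ and $x\in p^{-n}M_{m,n}(\Z)$ with $\abs{\phi(x)}_p=\norm{\phi(x+p^{-n}y)}_p$, and we conclude in the same way.
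\end{proof}

\section{The non-vanishing results}\label{sec:results}

\begin{proof}[Proof of Thm.\,\ref{thm:main}]
Let $\zeta=g.(iI_n)$, so that $g\in g_\zeta K$. Let $U$ be the span of the $K$-translates of $F$, which is finite-dimensional and $\GL_n(\C)$-stable. The map $k\mapsto P_{\Gamma,\rho}(\pi_\rho(gk)f_F)$ is a real-analytic map from the connected group $K$ to a finite-dimensional space. It therefore suffices to derive a contradiction from the assumption that $P_{\Gamma,\rho}(\pi_\rho(g_\zeta)f_{F'})\equiv0$ for all $F'\in U$.

We take $m=2n$, $L=\Z^m$, $M=p^{n+1}$, $q=2M^2$, and $N=4M^2$, so that \eqref{eq:level} holds. Prop.\,\ref{prop:criterion} gives a $\GL_n(\C)$-space $\calQ$ that pairs to zero with $\Th(2M^2H_\zeta,1)$. The polarized abelian variety $M_{m,n}(\C)/(L^n+L^n\zeta)$ is a product of $m$ copies of $\C^n/(\Z^n+\Z^n\zeta)$, one for each row of $Z$. We apply Prop.\,\ref{prop:general} to this factor with $e=n+1$ and take products over the rows. This gives $u\in\GL_n(\C)$ and $S\in\Sym_n(\C)$ such that for every $x\in p^{-n}M_{m,n}(\Z)$, there are $\vartheta\in\Th(2M^2H_\zeta,1)$ and $h\in1+\Hu^+$ with
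\[ \vartheta(Zu)=\exp\tr\left(x^\top Z+\tfrac12ZSZ^\top\right)h(Z). \]
Choose $x$ and $\phi=\mathcal T_SQ$, where $Q\in\calQ$, as in Prop.\,\ref{prop:dominant}. Since $Q\big(yu^\top\big)\in\calQ$, by \eqref{eq:adjoint} we have
\[ 0=\big[Q\big(yu^\top\big),\vartheta\big]=[Q,\vartheta(Zu)]=[\phi(x+y),h]=\big(h(\partial)\phi\big)(x). \]
By \ref{H3}, the right-hand side differs from $\phi(x)$ by a number of absolute value less than $\norm{\phi(x+y)}_p=\abs{\phi(x)}_p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Cor.\,\ref{cor:main}]
For $\rho=\det^k$, the polynomial $F=\det^l$ is an eigenvector of $K$, and the series in question is a non-zero multiple of $P_{\Gamma,\rho}(\pi_\rho(g_\zeta)f_F)$. For $n=1$, we can take $p=3$, and $4\cdot3^4=324$.
\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:six}]
Let $m=8\lceil n/4\rceil$. Then, $2n\leq m\leq2\max\{2n,4\}<2\omega_n$. We take for $L$ a sum of copies of the lattice $E_8$ and put $q=N$, $\zeta=iI_n$, and $p=5$. Let $\Omega$ and $o$ be as in Prop.\,\ref{prop:five}. By that proposition, the following holds:
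\begin{itemize}
\item[$(*)$] If $Q\in\calO[y]$ takes a unit value on $M_{m,n}(\Z_5)$, then $[Q,\vartheta(\Omega oZ)]\neq0$ for some $\vartheta\in\Th(qH_\zeta,\chi^q)$.
\end{itemize}

\ref{thm:six:1} Suppose that $F$ is extreme and $P_{\Gamma,\rho}f_F\equiv0$. By Prop.\,\ref{prop:criterion} with $U=\C F$, there are a Borel subgroup $B$ and a $B$-space $\calQ$ that pairs to zero with every $\vartheta\in\Th(qH_\zeta,\chi^q)$. Being stable under $\Or_m(\C)$ and scalars, it also pairs to zero with every $\vartheta(\Omega oZ)$. This contradicts Lem.\,\ref{lem:borel} and $(*)$. The polynomials $\mu v$ in the statement are eigenvectors of the lower-triangular matrices under \eqref{eq:action}, so they are extreme.

\ref{thm:six:2} Let $\mu$ be a monomial on $\Sym_n(\C)$, and suppose that the corresponding Taylor coefficient of $h\big|_\rho\ell^{-1}$ is orthogonal to some $v\in V\setminus\{0\}$ for all $h\in S_\rho(\Gamma_n(N))$. The homogeneous polynomial $\psi(Y)=\scal{\rho_0(Y)v}v$ on $M_{n,n}(\C)$ is non-zero, and we rescale it so that $\norm\psi_p=1$. By Lem.\,\ref{lem:fock}, the homogeneous polynomials
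\[ Q_c(y)=\mu\big(y^\top y\big)\,\psi\big(y^\top c\big),\qquad c^\top c=0, \]
pair to zero with every $\vartheta\in\Th(qH_\zeta,\chi^q)$. They are permuted by $\Or_m(\C)$, so they also pair to zero with every $\vartheta(\Omega oZ)$. Choose $u\in\GL_n(\calO)$ such that $\psi(u)$ is a unit, and let $T$ be the matrix with all entries equal to $1$. In the notation of \eqref{eq:xT}, we have $x_T\in M_{m,n}(\Z_5)$, since $i\in\Z_5$. The polynomial $Q_{c_0u}$ lies in $\calO[y]$ and takes the unit value $\psi(u)$ at $x_T$. This contradicts $(*)$.
\end{proof}

\begin{remark*}
We do not claim that the levels in our theorems are optimal. Some restriction on $\Gamma$ is necessary in Thm.\,\ref{thm:main} even away from elliptic points, by the example of O'Sullivan and Risager recalled in the introduction. Our proofs leave open whether Thm.\,\ref{thm:main} holds for $\Gamma_n(N)$ for all sufficiently large $N$, and whether Thm.\,\ref{thm:six} holds for $N\in\{3,4,5\}$.
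\end{remark*}

\end{document}
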